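\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
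\newcommand{\Def}{\mathsf{Def}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Fix}{\on{Fix}}
\newcommand{\LT}{\on{LT}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\ord}{\on{ord}}
\newcommand{\supp}{\on{supp}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\id}{\on{id}}
\newcommand{\spe}{\on{sp}}

\begin{document}

\title{On hyperbolic restriction along a correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a form of Braden's theorem in which the action of $\BG_m$ is replaced by a single
self-correspondence with a dominated splitting: the two hyperbolic restrictions of an \'etale
sheaf agree up to a part on which the correspondence acts nilpotently. We also show that the
Lefschetz--Verdier local term of an arbitrary correspondence at a transversal fixed point is
the trace on a hyperbolic stalk. The characteristic is arbitrary, the sheaf may be wildly
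ramified, and neither projection of the correspondence has to be \'etale or finite.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The setting}

\sssec{}
Let $X$ be a scheme of finite type over an algebraically closed field $k$. Let $Z^+$ and $Z^-$
be closed subschemes with ideals $I_+$ and $I_-$, and put $Z^0:=Z^+\cap Z^-$. Write
$$Z^0\overset{i^\pm}\longrightarrow Z^\pm\overset{p^\pm}\longrightarrow X$$
for the embeddings. A constructible \'etale complex $\CF$ on $X$ has two
\emph{hyperbolic restrictions} to $Z^0$, and there is a natural map between them:
\begin{equation}\label{e:braden}
\sfb:\ \sA(\CF):=(i^+)^*(p^+)^!\CF\longrightarrow (i^-)^!(p^-)^*\CF=:\sB(\CF).
\end{equation}

In general $\sfb$ is not invertible. Suppose, however, that $X$ is affine with an action of
$\BG_m$, that $Z^\pm$ are the attractor and the repeller, and that $\CF$ is monodromic. Then
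$\sfb$ is an isomorphism by the theorem of Braden \cite{Br}. Drinfeld and Gaitsgory \cite{DG}
explained this by degenerating the diagonal of $X$, through the graphs of the elements of
$\BG_m$, to the space of broken trajectories.

\sssec{}
As is recalled in \cite{DG}, the theorem descends from a topological result in which no group
appears. Goresky and MacPherson \cite{GM} start from one correspondence that is hyperbolic near
its fixed points. They compare the hyperbolic restrictions, and they express the local terms of
the Lefschetz formula through them. Their argument uses real distance functions, which are not
available for \'etale sheaves in characteristic $p$.

\medskip

This paper establishes both the comparison and the formula for local terms in the \'etale setting.

\sssec{}
Let $c=(c_1,c_2):C\to X\times X$ be a correspondence, and let $u:c_{2!}c_1^*\CF\to\CF$ be a
morphism. For an endomorphism $f$ of $X$ one takes $c=(f,\id)$, so that $u:f^*\CF\to\CF$.
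We call $c$ \emph{admissible} if, as sets,
\begin{equation}\label{e:adm}
c_1^{-1}(Z^+)\subset c_2^{-1}(Z^+)\quad\text{and}\quad c_2^{-1}(Z^-)\subset c_1^{-1}(Z^-).
\end{equation}
In this case $u$ acts on $\sA(\CF)$ and on $\sB(\CF)$.

\medskip

The \emph{slope} of a formal arc centered on $Z^0$ is its order of contact with $Z^+$ divided by
its order of contact with $Z^-$. We call $c$ \emph{dominated} if it is admissible and some iterate
of it multiplies all slopes by at least a fixed $\lambda>1$ (Definition~\ref{d:dom}). For
example, this holds if
$$c_1^*I_-\subset (c_2^*I_-)^m\quad\text{and}\quad c_2^*I_+\subset (c_1^*I_+)^n,
\qquad m,n\geq 1,\quad mn>1.$$

\medskip

Our main result is Theorem~\ref{t:main}. It says:

\medskip

\noindent\emph{If $c$ is dominated, then for every $\CF$ and every $u$ the action of $u$ on the
cone of \eqref{e:braden} is nilpotent.}

\medskip

Thus $\sfb$ becomes an isomorphism once $u$ is inverted. Nothing is assumed about the
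singularities of $X$, $C$ and $Z^\pm$, or about the ramification of $\CF$.

\ssec{What is this good for?}

\sssec{Invariant sheaves}
If $u$ is invertible in a suitable sense, then nilpotence forces the cone to vanish. So the
conclusion of Braden's theorem holds as it stands for sheaves invariant under a single dominated
finite endomorphism (Corollary~\ref{c:endo}). Here are two cases in which there is no torus.

\smallskip

\noindent(i) For a sheaf with a partial Frobenius structure on a scheme over $S_1\times S_2$,
$*$-restriction in one variable commutes with $!$-restriction in the other
(Corollary~\ref{c:frob}).

\smallskip

\noindent(ii) If a sheaf is invariant under a finite $S$-endomorphism that contracts the boundary
and is flat of degree invertible in the coefficients elsewhere, then its $*$-extension across the
boundary commutes with base change on $S$ (Corollary~\ref{c:bc}).

\sssec{Local terms}
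The Lefschetz--Verdier formula \cite{Il} writes the trace of $u$ on cohomology as a sum of local
terms, whose definition gives little help in computing them. Let $y$ be a \emph{transversal} fixed
point, that is, a reduced isolated point of the fixed point scheme. Let $x\in X$ be its image, and
let $a,b:T_yC\to T_xX$ be the differentials of $c_1,c_2$. Define subspaces of $T_xX$ by
\begin{equation}\label{e:US}
U_0:=0,\quad U_{n+1}:=a(b^{-1}(U_n));\qquad S_0:=T_xX,\quad S_{n+1}:=b(a^{-1}(S_n)),
\end{equation}
and put $U:=\bigcup U_n$, $S:=\bigcap S_n$. Let $\spe(\CF)$ be the Verdier specialization of $\CF$
to $T_xX$. Theorem~\ref{t:transversal} says:

\medskip

\noindent\emph{The local term of $u$ at $y$ is the trace of $u$ on the costalk at $0$ of
$\spe(\CF)|_U$. It is also the trace on the stalk at $0$ of the $!$-restriction of $\spe(\CF)$ to
$S$. These two complexes become isomorphic once $u$ is inverted.}

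\medskip

The theorem covers non-degenerate fixed components of positive dimension as well.

\ssec{The idea of the proof}

\sssec{}
A single correspondence comes with no family to degenerate, so we iterate it instead. The iterates
do not converge to the space of broken trajectories in any algebraic sense. They only approach it,
in the sense that an arc on a high iterate either begins very close to $Z^-$ or ends very close to
$Z^+$.

\sssec{}
The key point (Proposition~\ref{p:key}) is that a given constructible complex cannot tell ``very
close'' from ``equal''. Consider a morphism from a complex supported on $Z^+$ to a complex
vanishing on $Z^-$. It obviously restricts to zero on $Z^-$. We show that it also restricts to zero
on every scheme that is tangent to $Z^-$ to sufficiently high order.

\medskip

After a blow-up, a high iterate of $c$ is covered by two open sets. The key point applies to $c_1$
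on one of them, and its Verdier dual applies to $c_2$ on the other. The action of a power of $u$ on the cone is
then a composition of two morphisms, each of which vanishes on one of the two open sets.

\ssec{Earlier work, and the limits of the results}

\sssec{}
In topology, local terms are computed by hyperbolic restriction in \cite{GM},
\cite[Sect.~9.6]{KS}, \cite{IMT} and \cite{Ik}. Working with a complex and an endomorphism up to a
nilpotent part is the standard practice in the theory of the Conley index of a map, where it is
called shift equivalence.

\medskip

For \'etale sheaves, the work of Pink \cite{Pi}, Fujiwara \cite{Fu} and Varshavsky \cite{Va1} on
Deligne's conjecture treats contracting correspondences. In \cite{Va2}, Varshavsky answered a
question of Deligne by showing that the local term of an \emph{endomorphism} at a transversal fixed
point is the trace on the stalk. This is the case $U=0$ of our formula. For a general
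correspondence the trace on the stalk is undefined, or is defined and gives the wrong answer
(Example~\ref{ex:ramified}).

\medskip

Our equalities of traces are short deductions from the main theorem of \cite{Va2}. We apply it
twice, once to $u$ and once to its dual; the passage to the dual also appears, for rigid spaces, in
\cite{OL}. The comparison theorem does not depend on \cite{Va1,Va2}, and is the main new result.

\medskip

The closest precedent known to us for the comparison theorem is the work of Eteve and Xue
\cite{EX} (see also \cite{Sa}). They combine partial Frobenius morphisms with Orgogozo's theorem on
nearby cycles over general bases, in order to study nearby cycles on stacks of shtukas.
Corollary~\ref{c:frob} is a statement of the same kind as theirs.

\sssec{}
We do not compute local terms at degenerate fixed points. We do not treat D-modules, which are the
setting of \cite{DG}. Finally, Theorem~\ref{t:main} does not contain Braden's theorem as a special
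case: an element of $\BG_m(k)$ preserves slopes, so its graph is not dominated.

\ssec{Conventions and notation}

\sssec{}
Schemes are separated and of finite type over $k$. We fix a prime $\ell$ invertible in $k$ and a
finite extension $E$ of $\mathbb{Q}_\ell$, with uniformizer $\varpi$ and residue field $\BF$. The
coefficient ring $\Lambda$ is $E$ or $\CO_E/\varpi^m$. We write $D(X):=D^b_c(X,\Lambda)$, and $\BD$
denotes Verdier duality. All functors are derived. In Sects.~\ref{s:traces} and~\ref{s:transversal}
complexes are assumed to have finite Tor-dimension.

\sssec{}
A complex \emph{vanishes on} a subset if its stalks there are zero. It is \emph{supported on} a
closed subset if it vanishes on the complement. For $f:Y\to X$ and an ideal $I\subset\CO_X$, we
write $f^*I$ for the ideal that $I$ generates in $\CO_Y$. A scheme over $X$ is always equipped with
the preimages of $Z^\pm$.

\ssec{Organization of the paper}
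In Sect.~\ref{s:setup} we set up the action of a correspondence on hyperbolic restrictions and
state the main theorem. Sect.~\ref{s:key} contains the key vanishing result. In
Sect.~\ref{s:proof} we prove the main theorem and its corollaries. Sects.~\ref{s:traces}
and~\ref{s:transversal} are about local terms.

\section{Correspondences and hyperbolic restrictions}\label{s:setup}

\ssec{The defect}

\sssec{}\label{sss:hom}
Let $j^\pm$ be the embedding of $X-Z^\pm$ into $X$. Define endofunctors of $D(X)$ by
$$\Gamma:=p^+_*(p^+)^!,\qquad J:=j^+_*(j^+)^*,\qquad Q:=j^-_!(j^-)^*,\qquad P:=p^-_*(p^-)^*.$$
They fit into exact triangles
$$\Gamma\CF\to\CF\to J\CF\qquad\text{and}\qquad Q\CF\to\CF\to P\CF,$$
and they commute with proper direct images. We will use two facts constantly:

\smallskip

\noindent(a) if $\CK$ is supported on $Z^+$, then $\Hom(\CK,\Gamma\CF)=\Hom(\CK,\CF)$;

\smallskip

\noindent(b) if $\CG$ vanishes on $Z^-$ and $\CK$ is supported on $Z^-$, then $\Hom(\CG,\CK)=0$.

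\sssec{}
We identify $D(Z^0)$ with the category of complexes on $X$ supported on $Z^0$. Then $\sA=P\Gamma$
and $\sB=\Gamma P=P\Gamma P$. Put
$$\Def:=P\Gamma Q.$$
Applying $P\Gamma$ to the second triangle above gives an exact triangle
\begin{equation}\label{e:triangle}
\Def(\CF)\longrightarrow\sA(\CF)\overset{\sfb}\longrightarrow\sB(\CF)\longrightarrow\Def(\CF)[1],
\end{equation}
which defines the map \eqref{e:braden}. Since $PQ=0$, we also have
\begin{equation}\label{e:def2}
\Def(\CF)\simeq PJQ(\CF)[-1].
\end{equation}
In particular, $\Def(\CF)$ depends only on the restriction of $\CF$ to $X-(Z^+\cup Z^-)$.

\ssec{The action of a correspondence}

\sssec{}
For a correspondence $c=(c_1,c_2):C\to X\times X$ put $\sfc:=c_{2!}c_1^*$. A morphism
$\sfc\CF\to\CF'$ is the same as a morphism $c_1^*\CF\to c_2^!\CF'$, and we use one letter for both.

\medskip

The $n$-th \emph{iterate} of $c$ is the scheme of sequences $(y_1,\dots,y_n)\in C^n$ with
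$c_2(y_i)=c_1(y_{i+1})$, mapped to $X\times X$ by $(c_1(y_1),c_2(y_n))$. By base change, its functor
is $\sfc^n$. For $u:\sfc\CF\to\CF$ we put $u^n:=u\circ\sfc(u^{n-1}):\sfc^n\CF\to\CF$. Iterates of an
admissible correspondence are admissible.

\begin{lem}\label{l:induced}
Let $c$ be admissible and let $v:\sfc\CF\to\CF'$ be a morphism. For each $\Phi\in\{\Gamma,Q,P\}$
there is a unique morphism $v_\Phi:\sfc\Phi\CF\to\Phi\CF'$ that is compatible with $v$ under the
natural transformation $\Gamma\to\id$, $Q\to\id$ or $\id\to P$, respectively. Moreover,
$(v_Q,v,v_P)$ is a morphism of exact triangles.
\end{lem}

\begin{proof}
By \eqref{e:adm}, the functor $\sfc$ preserves the class of complexes supported on $Z^+$ and the
class of complexes vanishing on $Z^-$. So the claim for $\Gamma$ follows from
Sect.~\ref{sss:hom}(a). By Sect.~\ref{sss:hom}(b) we have $\Hom(\sfc Q\CF[i],P\CF')=0$ for all $i$.
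This gives the existence and uniqueness of $v_Q$ and $v_P$. The pair $(v_Q,v)$ extends to a morphism
of triangles, and its third term is $v_P$ by uniqueness.
\end{proof}

\sssec{}
Put
$$v_\sA:=(v_\Gamma)_P,\qquad v_\sB:=(v_P)_\Gamma,\qquad v_\Def:=((v_Q)_\Gamma)_P.$$
By uniqueness, these constructions are functorial in $(\CF,\CF',v)$ and compatible with
composition; in particular $(u^n)_\Phi=(u_\Phi)^n$ for each of the six functors $\Phi$. The morphisms
$v_\Def$, $v_\sA$, $v_\sB$ commute with all three arrows of \eqref{e:triangle}.

\sssec{}\label{sss:c0}
Let $c$ be admissible, and put
$$C^0:=c^{-1}(Z^0\times Z^0),\qquad c^0:=c|_{C^0}:C^0\to Z^0\times Z^0.$$
As a set, $C^0=c_1^{-1}(Z^+)\cap c_2^{-1}(Z^-)$. On complexes supported on $Z^0$ the functor $P\sfc$
is the functor attached to $c^0$. So $v_\sA$, $v_\sB$ and $v_\Def$ may be regarded as morphisms over
$c^0$. If $c^0$ is the identity correspondence of $Z^0$, then $u_\sA$, $u_\sB$ and $u_\Def$ are
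simply endomorphisms.

\ssec{Dominated correspondences}

\sssec{}
An \emph{arc} in a scheme is a $k$-morphism from $\Spec k[[t]]$ to it, and its \emph{center} is the
image of the closed point. For an ideal $I$ we write $\ord_\gamma(I)\in\{0,1,\dots,\infty\}$ for the
order of $\gamma^*I$. If an arc $\gamma$ in $X$ is centered on $Z^0$ and is not contained in $Z^-$,
its \emph{slope} is
$$s(\gamma):=\ord_\gamma(I_+)/\ord_\gamma(I_-)\in(0,\infty].$$

Let $c$ be admissible. A \emph{test arc} is an arc $\gamma$ in $C$, centered on $C^0$, such that
$c_1\gamma$ is not contained in $Z^-$. By \eqref{e:adm}, $c_2\gamma$ is then not contained in $Z^-$
either, so both arcs have a slope.

\begin{defn}\label{d:dom}
An admissible correspondence \emph{has rate} $\lambda>0$ if
$s(c_2\gamma)\geq\lambda\cdot s(c_1\gamma)$ for every test arc $\gamma$. A correspondence is
\emph{dominated} if it is admissible and one of its iterates has rate $\lambda$ for some $\lambda>1$.
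\end{defn}

\sssec{}\label{sss:rates}
If $c$ has rate $\lambda$, then its $n$-th iterate has rate $\lambda^n$. Indeed, a test arc in the
iterate is a sequence of arcs $\gamma_1,\dots,\gamma_n$ in $C$ with $c_2\gamma_i=c_1\gamma_{i+1}$.
By \eqref{e:adm}, being centered on $Z^+$ propagates forward along the sequence, being centered on
$Z^-$ propagates backward, and not being contained in $Z^-$ propagates forward. So every $\gamma_i$
is a test arc.

\ssec{Statement of the main theorem}

\begin{thm}\label{t:main}\hfill

\smallskip

\noindent{\em(a)} Given $\CF,\CF'\in D(X)$, there is a number $\lambda$ such that $v_\Def=0$ for
every admissible correspondence $c$ of rate $\lambda$ and every $v:\sfc\CF\to\CF'$.

\smallskip

\noindent{\em(b)} Let $c$ be dominated and let $u:\sfc\CF\to\CF$. Then $u^n_\Def=0$ for $n\gg0$.
Moreover, for some $n$ there is a morphism $\sigma:\sfc^n\sB(\CF)\to\sA(\CF)$ with
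$$\sigma\circ\sfc^n(\sfb)=u_\sA^n\qquad\text{and}\qquad\sfb\circ\sigma=u_\sB^n.$$
\end{thm}

\begin{example}
Rate $1$ is not enough. Let $Z^\pm$ be the two axes in $\BA^2$, let $\CF$ be the constant sheaf on
the diagonal, and let $c$ and $u$ be the identity. Then $\sA(\CF)=\Lambda(-1)[-2]$ and
$\sB(\CF)=\Lambda$.
\end{example}

\section{The key vanishing}\label{s:key}

No correspondence is involved in this section.

\ssec{The statement}

\begin{defn}
Let $N\geq1$. A morphism $f:Y\to X$ is \emph{$N$-tangent to $Z^-$} if the ideal $f^*I_+$ is
invertible and $f^*I_-\subset(f^*I_+)^N$. It is \emph{$N$-tangent to $Z^+$} if the same holds with
the two signs interchanged.
\end{defn}

If $f$ is $N$-tangent to $Z^-$, then $f^{-1}(Z^+)\subset f^{-1}(Z^-)$, and $f$ is $N'$-tangent to
$Z^-$ for all $N'\leq N$.

\begin{prop}\label{p:key}
Let $\CG\in D(X)$ vanish on $Z^-$. Then there is an $N$ with the following property: $f^*(g)=0$ for
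every morphism $g:\CK\to\CG$ with $\CK$ supported on $Z^+$, and every $f$ that is $N$-tangent to
$Z^-$.
\end{prop}

Interchanging the signs and applying Verdier duality, we obtain:

\begin{cor}\label{c:key}
Let $\CH\in D(X)$ satisfy $\Gamma\CH=0$. Then there is an $N$ with the following property:
$f^!(g)=0$ for every morphism $g:\CH\to\CK$ with $\CK$ supported on $Z^-$, and every $f$ that is
$N$-tangent to $Z^+$. \qed
\end{cor}

\sssec{}
Let us call a complex $\CG$ vanishing on $Z^-$ \emph{good} if the conclusion of
Proposition~\ref{p:key} holds for it. Finite direct sums and direct summands of good complexes are
good.

\ssec{Proper direct images}

\begin{lem}\label{l:proper}
If $h:X'\to X$ is proper and $\CG'\in D(X')$ is good, then $h_*\CG'$ is good.
\end{lem}

\begin{proof}
We show that the same $N$ works. Let $g:\CK\to h_*\CG'$ correspond to $g':h^*\CK\to\CG'$. Let
$f:Y\to X$ be $N$-tangent to $Z^-$, and let $f':Y':=Y\times_XX'\to X'$ be its base change. By proper
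base change, it suffices to show that $f'^*(g')=0$.

\medskip

Let $\iota:Y''\to Y'$ be the schematic closure of the complement of the preimage of $Z^+$. The
complex $f'^*\CG'$ vanishes on the preimage of $Z^+$, because that preimage lies in the preimage of
$Z^-$. Hence $f'^*\CG'=\iota_*\iota^*f'^*\CG'$, and it suffices to show that $(f'\iota)^*(g')=0$.

\medskip

The ideal $I_+\CO_{Y''}$ is locally principal, and a local generator is a unit on a schematically
dense open subset. So this ideal is invertible, and $f'\iota$ is $N$-tangent to the preimage of
$Z^-$. The claim follows since $\CG'$ is good.
\end{proof}

\ssec{The case of normal crossings}

\sssec{}
Call a lisse sheaf \emph{residually unipotent} in the following cases. If $\Lambda$ is finite, it is
an iterated extension of constant sheaves $\BF$. If $\Lambda=E$, it has a lattice whose reduction
modulo $\varpi$ is such an extension.

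\begin{lem}\label{l:snc}
Let $X$ be smooth, let $D=\bigcup D_i$ be a divisor with strict normal crossings, and let
$j:X-D\to X$ be the embedding. Assume that
$$I_+=\CO(-\textstyle\sum\alpha_iD_i)\qquad\text{and}\qquad I_-=\CO(-\textstyle\sum\beta_iD_i),
\qquad\alpha_i,\beta_i\geq0.$$
Let $\CL\in D(X-D)$ have lisse, residually unipotent cohomology sheaves. Then $\CG:=Qj_*\CL$ is good.
\end{lem}

\begin{proof}
Take $N\geq1$ larger than all the $\beta_i$, and let $f:Y\to X$ be $N$-tangent to $Z^-$. Any $g$ as in
Proposition~\ref{p:key} factors through $\Gamma\CG$, so it is enough to show that $f^*\Gamma\CG=0$.
Let $y$ be a closed point of $Y$ with $x:=f(y)\in Z^+$. We must show that $(\Gamma\CG)_x=0$.

\medskip

We first claim that $x$ lies on a component $D_i$ with $\alpha_i=0$ and $\beta_i>0$. If not, then
$\beta_i\leq(N-1)\alpha_i$ for every component through $x$, so $I_+^{N-1}\subset I_-$ near $x$. This
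gives $(f^*I_+)^{N-1}\subset(f^*I_+)^N$ near $y$, which is impossible for an invertible ideal
contained in the maximal ideal of $y$.

\medskip

The functor $\CL\mapsto(\Gamma Qj_*\CL)_x$ is exact. By d\'evissage, and by Nakayama's lemma when
$\Lambda=E$, we may therefore take $\CL$ to be the constant sheaf $\BF$. \'Etale locally at $x$ we may
then replace $X$ by an affine space, $x$ by the origin, and $D$ by a union of coordinate hyperplanes.

\medskip

By the K\"unneth formula, both $\CG$ and $J\CG$ are now external products of complexes on the
coordinate lines. In both products, the factor belonging to a component with $\alpha_i=0$ and
$\beta_i>0$ is the extension by zero of the constant sheaf on $\BA^1-\{0\}$. Hence
$\CG_x=(J\CG)_x=0$, and so $(\Gamma\CG)_x=0$.
\end{proof}

\ssec{Alterations}

\sssec{}\label{sss:gabber}
We use the following theorem of Gabber \cite[Thm.~2.1]{IT}. Let $M$ be an integral scheme and
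$T\subsetneq M$ a closed subset. Then there are a smooth connected scheme $M'$ and a projective,
surjective, generically finite morphism $M'\to M$ of degree prime to $\ell$, such that the preimage
of $T$ is the support of a divisor with strict normal crossings.

\begin{lem}\label{l:generic}
Let $j:M\to X$ be a smooth connected locally closed subscheme disjoint from $Z^+\cup Z^-$, and let
$\CL\in D(M)$ have lisse cohomology sheaves. Then $Qj_*\CL$ is good.
\end{lem}

\begin{proof}
Consider the monodromy group of $\bigoplus_iH^i(\CL)$ or, if $\Lambda=E$, that of the reduction of a
lattice in it. This group is finite. A Sylow $\ell$-subgroup gives a connected finite \'etale cover
$M_1\to M$, of degree prime to $\ell$, on which all the $H^i(\CL)$ are residually unipotent.

\medskip

Normalize the closure of $M$ in $M_1$, and blow up the ideal generated by $I_+I_-$. The result is an
integral scheme, proper over $X$, which contains $M_1$ as the preimage of $M$. Apply
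Sect.~\ref{sss:gabber} to this scheme and the complement of $M_1$. We obtain a proper morphism
$h:X'\to X$ such that $X'$ is smooth and connected, the complement $D$ of $M':=h^{-1}(M)$ is a divisor
with strict normal crossings, and $h^*I_\pm$ are ideals of effective divisors supported on $D$.

\medskip

The morphism $h_M:M'\to M$ is proper and generically finite of degree $d$ prime to $\ell$, and both
schemes are smooth. So $h_M^!\Lambda\simeq\Lambda$, and the composition
$\Lambda\to h_{M*}\Lambda\to\Lambda$ of the unit and the trace is multiplication by $d$. By the
projection formula, $\CL$ is a direct summand of $h_{M*}h_M^*\CL$.

\medskip

Therefore $Qj_*\CL$ is a direct summand of $h_*Qj'_*h_M^*\CL$, where $j':M'\to X'$ is the embedding.
The latter complex is good by Lemmas~\ref{l:snc} and~\ref{l:proper}.
\end{proof}

\ssec{Proof of Proposition~\ref{p:key}}

\sssec{}
For each $N$ there is a universal morphism $\pi_N:X_N\to X$ that is $N$-tangent to $Z^-$. Namely,
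$X_N$ is the open subset of the blow-up of the ideal $I_+^N+I_-$ on which $I_+^N$ generates this
ideal. Here we use that an ideal is invertible if one of its positive powers is. The morphism $\pi_N$
is an isomorphism over $X-Z^+$.

\sssec{}
Let $\supp\CG$ denote the closure of the set of points where $\CG$ has a nonzero stalk. We argue, for
all $(X,Z^+,Z^-)$ at once, by induction on
$$d(\CG):=\dim(\supp\CG-Z^+).$$
If $\supp\CG\subset Z^+$, then $f^*\CG=0$ for every $f$ that is $1$-tangent to $Z^-$, and we are done.

\medskip

Otherwise, note that no irreducible component of $\supp\CG$ lies in $Z^-$. So there is a dense open
subset $M$ of $\supp\CG-Z^+$ that is smooth, is disjoint from $Z^-$, and on which the cohomology
sheaves of $\CG$ are lisse. Let $j:M\to X$ be its embedding. Since $\CG=Q\CG$, we have an exact
triangle
$$\CG_2\to\CG\to\CG_1:=Qj_*j^*\CG.$$
The complex $\CG_1$ is good by Lemma~\ref{l:generic}, say with the number $N_1$. The complex $\CG_2$
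is supported on $\supp\CG$ and vanishes on $Z^-$ and on $M$. Hence $d(\CG_2)<d(\CG)$.

\sssec{}
Put $\pi:=\pi_{N_1}$. As $\pi$ is an isomorphism over $X-Z^+$, we have $d(\pi^*\CG_2)=d(\CG_2)$. By
induction, $\pi^*\CG_2$ is a good complex on $X_{N_1}$, say with the number $N_2$. We claim that
$N:=\max(N_1,N_2)$ works for $\CG$.

\medskip

Let $g:\CK\to\CG$ be given, with $\CK$ supported on $Z^+$. The composition $\CK\to\CG\to\CG_1$ is
killed by $\pi^*$. So $\pi^*(g)$ lifts to a morphism $g_2:\pi^*\CK\to\pi^*\CG_2$. If $f$ is
$N$-tangent to $Z^-$, then $f=\pi\circ f_1$, where $f_1$ is $N$-tangent to $\pi^{-1}(Z^-)$. Hence
$f_1^*(g_2)=0$, and so $f^*(g)=0$. \qed

\section{Proof of the main theorem}\label{s:proof}

\ssec{Two open sets}

\sssec{}
We begin with part (a). Replacing $(\CF,\CF',v)$ by $(Q\CF,Q\CF',v_Q)$, we may assume that $\CF$ and
$\CF'$ vanish on $Z^-$. By Lemma~\ref{l:induced}, what has to be shown is that the composition
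\begin{equation}\label{e:goal}
\sfc\Gamma\CF\overset{v_\Gamma}\longrightarrow\Gamma\CF'\longrightarrow P\Gamma\CF'
\end{equation}
is zero.

\medskip

Choose $N$ that works in Proposition~\ref{p:key} for $\CG=\CF$ and in Corollary~\ref{c:key} for
$\CH=J\CF'[-1]$. We will show that $\lambda:=N^2$ has the required property. Let $c$ be admissible of
rate $N^2$. Then every test arc satisfies
\begin{equation}\label{e:steep}
s(c_1\gamma)\leq1/N\qquad\text{or}\qquad s(c_2\gamma)\geq N.
\end{equation}

\sssec{}
Put $C^\circ:=C-c_1^{-1}(Z^-)$. By \eqref{e:adm}, the ideals
$$\fa_1:=c_1^*(I_+^N+I_-)\qquad\text{and}\qquad\fa_2:=c_2^*(I_++I_-^N)$$
are trivial on $C^\circ$. Let $\wt C$ be the schematic closure of $C^\circ$ in the blow-up of
$\fa_1\fa_2$. The morphism $\wt C\to C$ is proper and is an isomorphism over $C^\circ$. Both ideals
become invertible on $\wt C$. Let $\wt c:\wt C\to X\times X$ be the resulting correspondence; it is
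admissible and satisfies \eqref{e:steep}.

\medskip

Adjunction gives a natural transformation $\eta:\sfc\to\wt\sfc$. It is an isomorphism on $\CF$, because
$c_1^*\CF$ vanishes outside $C^\circ$. So $v=\wt v\circ\eta$ for some $\wt v:\wt\sfc\CF\to\CF'$, and
$v_\Gamma=\wt v_\Gamma\circ\eta$ by uniqueness. We may therefore replace $c$ by $\wt c$. From now on
$C^\circ$ is dense in $C$, and $\fa_1$ and $\fa_2$ are invertible.

\sssec{}
Let $O_1\subset C$ be the open set where $\fa_1=c_1^*I_+^N$, and let $O_2\subset C$ be the open set
where $\fa_2=c_2^*I_-^N$. Then $c_1|_{O_1}$ is $N$-tangent to $Z^-$, and $c_2|_{O_2}$ is $N$-tangent
to $Z^+$.

\begin{lem}\label{l:cover}
We have $C=O_1\cup O_2$.
\end{lem}

\begin{proof}
Suppose that a closed point $y$ lies in neither set. Since $C^\circ$ is dense, there is an arc
$\gamma$ centered at $y$ with generic point in $C^\circ$. The ideal $\fa_1$ is invertible and
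$y\notin O_1$, so near $y$ we have $c_1^*I_+^N\subset\mathfrak{m}_y\fa_1$ and $c_1^*I_-=\fa_1$. The
same reasoning applies to $\fa_2$. As $\fa_1$ and $\fa_2$ have finite order along $\gamma$, we get
$$N\cdot\ord_{c_1\gamma}(I_+)>\ord_{c_1\gamma}(I_-)\qquad\text{and}\qquad
N\cdot\ord_{c_2\gamma}(I_-)>\ord_{c_2\gamma}(I_+).$$
In particular $c_1(y)\in Z^+$ and $c_2(y)\in Z^-$, so $\gamma$ is a test arc. The two inequalities
contradict \eqref{e:steep}.
\end{proof}

\ssec{Two morphisms}

\sssec{}
Let $\CK\to c_1^*\CF$ be the local cohomology of $c_1^*\CF$ with supports in $c_1^{-1}(Z^+)$. The
morphism $c_1^*\Gamma\CF\to c_1^*\CF$ lifts uniquely to
$$g_1:c_1^*\Gamma\CF\to\CK.$$
The complex $c_2^!\Gamma\CF'$ is the local cohomology of $c_2^!\CF'$ with supports in $c_2^{-1}(Z^+)$,
and this set contains $c_1^{-1}(Z^+)$. So the composition
$\CK\to c_1^*\CF\overset{v}\to c_2^!\CF'$ lifts uniquely to $w:\CK\to c_2^!\Gamma\CF'$. Let $g_2$ be
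the composition
$$\CK\overset{w}\longrightarrow c_2^!\Gamma\CF'\longrightarrow c_2^!P\Gamma\CF'.$$
By uniqueness, $w\circ g_1=v_\Gamma$. Hence \eqref{e:goal} corresponds to $g_2\circ g_1$.

\sssec{The morphism $g_1$ vanishes on $O_1$}
By Proposition~\ref{p:key}, the morphism $c_1^*\Gamma\CF\to c_1^*\CF$ vanishes on $O_1$. Its lift to
$\CK|_{O_1}$ is unique, so the lift vanishes too.

\sssec{The morphism $g_2$ vanishes on $O_2$}
In this paragraph everything is restricted to $O_2$. By Corollary~\ref{c:key}, the functor $c_2^!$
kills the composition
$$J\CF'[-1]\to\Gamma\CF'\to P\Gamma\CF'.$$
Therefore $c_2^!\Gamma\CF'\to c_2^!P\Gamma\CF'$ factors through a morphism
$\theta:c_2^!\CF'\to c_2^!P\Gamma\CF'$. It follows that $g_2$ factors through
$$\theta\circ v:c_1^*\CF\to c_2^!P\Gamma\CF'.$$
The target of this morphism is supported on $c_2^{-1}(Z^-)$. Its source vanishes on that set, by
\eqref{e:adm}. So $\theta\circ v=0$.

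\sssec{End of the proof of part (a)}
Since $g_1$ vanishes on $O_1$, it factors through the local cohomology $\CK'$ of $\CK$ with supports
in $C-O_1$. By Lemma~\ref{l:cover} this closed set lies in $O_2$. So $\CK'$ is the extension by zero
of its restriction to $O_2$, and a morphism out of $\CK'$ is determined by its restriction to $O_2$.
Thus $\CK'\to\CK\overset{g_2}\to c_2^!P\Gamma\CF'$ is zero, and $g_2\circ g_1=0$. \qed

\sssec{Proof of part (b)}
By Sect.~\ref{sss:rates}, suitable iterates of $c$ have arbitrarily large rate. So $u^m_\Def=0$ for
some $m$, by part (a), and then the same holds for all larger exponents.

\medskip

The triangle \eqref{e:triangle} now provides $\sigma_1,\sigma_2:\sfc^m\sB(\CF)\to\sA(\CF)$ with
$\sfb\circ\sigma_1=u_\sB^m$ and $\sigma_2\circ\sfc^m(\sfb)=u_\sA^m$. Put
$$\sigma:=\sigma_2\circ\sfc^m(u^m_\sB)=\sigma_2\circ\sfc^m(\sfb\circ\sigma_1)=u_\sA^m\circ\sfc^m(\sigma_1).$$
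The first expression gives $\sigma\circ\sfc^{2m}(\sfb)=u_\sA^{2m}$, and the last one gives
$\sfb\circ\sigma=u_\sB^{2m}$. \qed

\ssec{Invariant sheaves}

\begin{cor}\label{c:endo}
Let $f:X\to X$ be a finite morphism with $f^{-1}(Z^\pm)=Z^\pm$ as sets, such that $(f,\id)$ or
$(\id,f)$ is dominated. Put $O:=X-(Z^+\cup Z^-)$. Assume that $f|_O$ is a universal homeomorphism, or
is flat of degree invertible in $\Lambda$. If $f^*\CF|_O\simeq\CF|_O$, then
$\sfb:\sA(\CF)\to\sB(\CF)$ is an isomorphism.
\end{cor}

\begin{proof}
By \eqref{e:def2} we may replace $\CF$ by the extension by zero of $\CF|_O$, so that
$f^*\CF\simeq\CF$. The unit $\CF\to f_*f^*\CF$ is invertible in the first case. In the second it is
split by the trace divided by the degree. So we have $\alpha:\CF\to f_*\CF$ and $\tau:f_*\CF\to\CF$
with $\tau\circ\alpha=\id$. Their iterates $\alpha_n:\CF\to f^n_*\CF$ and $\tau_n:f^n_*\CF\to\CF$
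satisfy $\tau_n\circ\alpha_n=\id$.

\medskip

The functor $\Def$ commutes with $f_*$. If $(\id,f)$ is dominated, take $u=\tau$; then
$u^n_\Def=\Def(\tau_n)$. If $(f,\id)$ is dominated, take for $u$ the adjoint of $\alpha$; then
$u^n_\Def$ is adjoint to $\Def(\alpha_n)$. Both identifications follow from the uniqueness in
Lemma~\ref{l:induced}. In either case Theorem~\ref{t:main}(b) shows that the identity of $\Def(\CF)$
is zero.
\end{proof}

\begin{cor}\label{c:frob}
Let $k=\overline{\BF}_q$, and let $X$ be a scheme over $S_1\times S_2$, where $S_1$ is defined over
$\BF_q$. Let $\varphi:X\to X$ be a universal homeomorphism covering $\on{Frob}\times\id$. Let $Z^-$ be
the preimage of a closed subscheme of $S_1$ defined over $\BF_q$, and $Z^+$ the preimage of a closed
subscheme of $S_2$. If $\varphi^*\CF\simeq\CF$, then $\sfb$ is an isomorphism.
\end{cor}

\begin{proof}
The morphism $\varphi$ multiplies the order of $I_-$ along an arc by $q$ and preserves that of $I_+$.
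So $(\varphi,\id)$ has rate $q$, and Corollary~\ref{c:endo} applies.
\end{proof}

\begin{cor}\label{c:bc}
Let $X$ be a scheme over $S$, let $Z\subset X$ be a closed subscheme with ideal $I$, and let
$j:X-Z\to X$ be the embedding. Let $f$ be a finite $S$-endomorphism of $X$ with $f^{-1}(Z)=Z$ as sets
and $(f^*I)^m\subset I^{m+1}$ for some $m\geq1$. Assume that on $X-Z$ it is flat of degree invertible
in $\Lambda$. If $\CG\in D(X-Z)$ satisfies $f^*\CG\simeq\CG$, then the formation of $j_*\CG$ commutes
with every base change $S'\to S$.
\end{cor}

\begin{proof}
Locally, $S'\to S$ is a closed embedding followed by a smooth morphism, and the hypotheses are stable
under base change. By smooth base change we may assume that $S'$ is closed in $S$. Take $Z^+:=Z$,
$Z^-:=X\times_SS'$ and $\CF:=j_!\CG$. The correspondence $(\id,f)$ has rate $(m+1)/m$, so
$\Def(\CF)=0$ by Corollary~\ref{c:endo}. The base change map is $PJ\CF\to PJP\CF=JP\CF$. Its fiber
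$PJQ\CF$ is zero by \eqref{e:def2}.
\end{proof}

\section{Local terms of hyperbolic correspondences}\label{s:traces}

\ssec{Recollections}

\sssec{}
Let $\Fix(c)$ be the scheme-theoretic preimage of the diagonal under $c$. For $u:\sfc\CF\to\CF$ and a
proper connected component $\beta$ of $\Fix(c)$, let $\LT_\beta(u)\in\Lambda$ be the local term
\cite[1.2.2]{Va1}. If $X$ and $C$ are proper, then
\begin{equation}\label{e:LV}
\Tr\big(u\,|\,R\Gamma(X,\CF)\big)=\sum_\beta\LT_\beta(u).
\end{equation}
Local terms depend only on a neighborhood of $\beta$ in $C$. They are unchanged by direct image along
a closed embedding of correspondences \cite[Prop.~1.2.5]{Va1}.

\sssec{}\label{sss:dual}
Let $c^t:=(c_2,c_1)$ be the transposed correspondence. The Verdier dual of $u$ is a morphism
$\BD u:c_2^*\BD\CF\to c_1^!\BD\CF$ over $c^t$, and
$$\LT_\beta(\BD u)=\LT_\beta(u).$$
Indeed, local terms are traces in a symmetric monoidal $2$-category in which $(X,\BD\CF)$ is dual to
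$(X,\CF)$, see \cite[Sect.~2]{LZ}. An endomorphism and its dual have the same trace.

\sssec{}\label{sss:va}
For a closed subscheme $Z\subset X$, let $c|_Z$ denote the correspondence
$c^{-1}(Z\times Z)\to Z\times Z$. Passing to normal cones gives a correspondence
$$N_Z(c):N_{c^{-1}(Z\times Z)}(C)\to N_Z(X)\times N_Z(X).$$
Let us say that $c$ is \emph{non-degenerate along $Z$} if $c_2^{-1}(Z)\subset c_1^{-1}(Z)$ as schemes,
and all fixed points of $N_Z(c)$ lie on the zero section. This holds when $c$ is contracting near $Z$
in the sense of \cite{Va1}.

\medskip

We will use the following theorem of Varshavsky \cite[Thm.~4.10]{Va2}. \emph{Let $c$ be
non-degenerate along $Z$. Then every proper connected component $\beta$ of $\Fix(c|_Z)$ is a connected
component of $\Fix(c)$, and $\LT_\beta(u)=\LT_\beta(u|_Z)$.} Here $u|_Z$ is the morphism induced on the
$*$-restriction of $\CF$. For $Z=Z^-$ it is $u_P$.

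\ssec{The formula}

\begin{defn}
A correspondence $c$ is \emph{hyperbolic} with respect to $(Z^+,Z^-)$ if $c$ is non-degenerate along
$Z^-$ and $c^t$ is non-degenerate along $Z^+$.
\end{defn}

A hyperbolic correspondence is admissible. No condition is imposed on its restriction $c^0$ to $Z^0$.

\begin{thm}\label{t:trace}
Let $c$ be hyperbolic, and let $\beta$ be a proper connected component of $\Fix(c^0)$. Then $\beta$ is a
connected component of $\Fix(c)$, and for every $u:\sfc\CF\to\CF$ we have
$$\LT_\beta(u)=\LT_\beta(u_\sA)=\LT_\beta(u_\sB).$$
\end{thm}

\begin{proof}
Put $C^+:=c_1^{-1}(Z^+)$, $C^-:=c_2^{-1}(Z^-)$ and $c^-:=c|_{Z^-}$. We claim that $(c^-)^t$ is
non-degenerate along $Z^0$. The required inclusion of schemes is inherited from $c^t$. Since
$C^0=C^+\cap C^-$ as schemes, we have closed embeddings
$$N_{C^0}(C^-)\subset N_{C^+}(C)\qquad\text{and}\qquad N_{Z^0}(Z^-)\subset N_{Z^+}(X).$$
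They are compatible with the projections and the zero sections, which proves the claim.

\medskip

Applying Sect.~\ref{sss:va} to $(c^-)^t$ and then to $c$, we see that $\beta$ is a connected component
of $\Fix(c^-)$ and of $\Fix(c)$. Together with Sect.~\ref{sss:dual}, the same two applications give
$$\LT_\beta(u)=\LT_\beta(u_P)=\LT_\beta(\BD u_P)=\LT_\beta\big((\BD u_P)|_{Z^0}\big).$$
Duality on $Z^-$ exchanges $(i^-)^*$ and $(i^-)^!$. So $(\BD u_P)|_{Z^0}=\BD(u_\sB)$, by the
uniqueness in Lemma~\ref{l:induced}. One more use of Sect.~\ref{sss:dual} gives
$\LT_\beta(u)=\LT_\beta(u_\sB)$.

\medskip

Finally, $c^t$ is hyperbolic with respect to $(Z^-,Z^+)$. The functor $\sB$ for this pair takes
$(\BD\CF,\BD u)$ to the dual of $(\sA(\CF),u_\sA)$. Hence the equality just proved, applied to $\BD u$,
gives $\LT_\beta(u)=\LT_\beta(u_\sA)$.
\end{proof}

\section{Transversal fixed points}\label{s:transversal}

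In this section no subschemes $Z^\pm$ are given. They will be produced on the tangent space.

\ssec{The linear correspondence}

\begin{defn}\label{d:transversal}
A connected component $\beta$ of $\Fix(c)$ is \emph{transversal} in either of the following cases.

\smallskip

\noindent(i) The scheme $\beta$ is a reduced point $y$. We then put $Z:=\{c_1(y)\}$, and let $W$ and
$V$ be the Zariski tangent spaces $T_yC$ and $T_{c_1(y)}X$.

\smallskip

\noindent(ii) The schemes $X$, $C$ and $\beta$ are smooth, $\beta$ is proper, $c_1|_\beta$ is a closed
embedding with image $Z$, and $dc_1-dc_2$ induces an isomorphism from the normal bundle $W$ of $\beta$
in $C$ to the normal bundle $V$ of $Z$ in $X$.
\end{defn}

\sssec{}
In both cases we identify $\beta$ with $Z$ and regard $V$ and $W$ as vector bundles over $Z$. The
differentials of $c_1$ and $c_2$ give linear maps $a,b:W\to V$, with $a-b$ injective on fibers. Thus we
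have a correspondence
$$\bar c:=(a,b):W\to V\times V,$$
whose fixed locus is the zero section. Define $U,S\subset V$ fiberwise by \eqref{e:US}, starting from
$S_0=V$. The $U_n$ increase and the $S_n$ decrease, so both sequences stabilize.

\begin{prop}\label{p:linear}
The subsets $U$ and $S$ are subbundles of $V$ with $U\cap S=0$. With respect to $Z^+:=S$ and $Z^-:=U$,
the correspondence $\bar c$ is hyperbolic and dominated, and $\bar c^{\,0}$ is the identity
correspondence of $Z$.
\end{prop}

\begin{proof}
Consider first case (i). We have $U=a(b^{-1}U)$, so $a$ maps $b^{-1}U$ onto $U$. The map $a-b$ sends
$b^{-1}U$ injectively to $U$. Comparing dimensions, we see that both maps are bijections
$b^{-1}U\to U$. Hence
\begin{equation}\label{e:U}
b^{-1}U\subset a^{-1}U\qquad\text{and}\qquad(a-b)^{-1}U=b^{-1}U.
\end{equation}

Similarly $S=b(a^{-1}S)$. Suppose that $(a-b)w\in S$. If $aw\in S_n$, then $bw\in S_{n+1}$, and so
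$aw\in S_{n+1}$. By induction $aw\in S$. Hence
\begin{equation}\label{e:S}
a^{-1}S\subset b^{-1}S\qquad\text{and}\qquad(a-b)^{-1}S=a^{-1}S.
\end{equation}

By \eqref{e:U}, the map $W/b^{-1}U\to V/U$ induced by $a-b$ is injective, so $\bar c$ is
non-degenerate along $U$. In the same way, \eqref{e:S} shows that $\bar c^{\,t}$ is non-degenerate along
$S$.

\medskip

Let $\nu$ be the endomorphism $b\circ(a|_{b^{-1}U})^{-1}$ of $U$. It maps $U_{n+1}$ into $U_n$, so it is
nilpotent. Any $s\in U\cap S$ can be written as $bw$ with $aw\in S$. Then $w\in b^{-1}U$, so
$aw\in U\cap S$ and $s=\nu(aw)$. Thus $U\cap S\subset\nu(U\cap S)$, which forces $U\cap S=0$. Since
$\ker a\cap\ker b=0$, the correspondence $\bar c^{\,0}$ is the identity.

\medskip

In case (ii), identify $W$ with $V$ by means of $a-b$. Then $b$ is an endomorphism of $V$ and $a=1+b$.
Induction on $n$ gives $U_n=\ker b^n$ and $S_n=\on{im}b^n$ on each fiber. The characteristic polynomial
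of $b$ has constant coefficients, because $Z$ is proper, connected and reduced. Therefore
$V=U\oplus S$ as bundles, with $b$ nilpotent on $U$ and invertible on $S$. It follows that
$b^{-1}U=U$ and $a^{-1}S=S$ as schemes, and both subbundles are stable under $a$ and $b$. The map $a-b$
is the identity on $V/U$ and on $V/S$. So again $\bar c$ is hyperbolic and $\bar c^{\,0}$ is the
identity.

\medskip

In both cases, the second projection of the $n$-th iterate of $\bar c$ has image $S_n$, which equals
$S$ for $n\gg0$. For such $n$, every test arc ends with slope $\infty$. So $\bar c$ is dominated.
\end{proof}

\ssec{Specialization}

\sssec{}
We have $c^{-1}(Z\times Z)=\beta$ as schemes in a neighborhood of $\beta$. In case (i) this holds
because $c^{-1}(Z\times Z)\subset\Fix(c)$. In case (ii) it holds because $\beta$ is smooth and the two
schemes have the same tangent spaces along $\beta$, by the injectivity of $a-b$. After shrinking $C$, we
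may assume that $c^{-1}(Z\times Z)=\beta=\Fix(c)$.

\medskip

Deformation to the normal cone \cite[Sects.~1.3--1.4]{Va1} turns $(\CF,u)$ into a complex on $N_Z(X)$
and a morphism over $N_Z(c)$. The correspondence $N_Z(c)$ is embedded into $\bar c$ as a closed
subcorrespondence. Taking direct images, we obtain a complex $\spe(\CF)\in D(V)$ and a morphism
$\spe(u)$ over $\bar c$.

\medskip

Let $\sA$ and $\sB$ be formed on $V$ with respect to $(S,U)$. By Proposition~\ref{p:linear} and
Sect.~\ref{sss:c0}, the morphism $\spe(u)$ induces endomorphisms of the complexes $\sA(\spe(\CF))$ and
$\sB(\spe(\CF))$ on $Z$. We denote them by $u$ as well.

\begin{thm}\label{t:transversal}
Let $c:C\to X\times X$ be any correspondence, $\beta$ a transversal component of $\Fix(c)$, and
$u:\sfc\CF\to\CF$ any morphism. Then
$$\LT_\beta(u)=\Tr\big(u\,|\,R\Gamma(Z,\sA(\spe(\CF)))\big)=\Tr\big(u\,|\,R\Gamma(Z,\sB(\spe(\CF)))\big).$$
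Moreover, $\sfb$ induces an isomorphism
$$H^*(Z,\sA(\spe(\CF)))[u^{-1}]\simeq H^*(Z,\sB(\spe(\CF)))[u^{-1}].$$
\end{thm}

\begin{proof}
The deformation to the normal cone is a correspondence over a trait. Its fixed locus contains the
constant family with fiber $\beta$. It has no other points: in the generic fiber because
$\Fix(c)=\beta$, and in the special fiber because $a-b$ is injective.

\medskip

By \cite[Prop.~1.3.5]{Va1}, the trace map commutes with specialization. For a constant family, the
specialization map on the cohomology of the dualizing complex is the identity \cite[1.3.3]{Va1}. Taking
into account the direct image along the closed embedding, we get
$$\LT_\beta(u)=\LT_\beta(\spe(u)).$$

By Proposition~\ref{p:linear} and Theorem~\ref{t:trace}, the right-hand side equals the local term of
$u$ acting on $\sA(\spe(\CF))$, or on $\sB(\spe(\CF))$, over the identity correspondence of $Z$. Since
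$Z$ is proper and connected, \eqref{e:LV} identifies these local terms with the two traces.

\medskip

The last assertion follows from Theorem~\ref{t:main}(b), because $\bar c$ is dominated.
\end{proof}

\ssec{Examples}

\sssec{}
Consider case (i), with $x:=c_1(y)$. If $c_2$ is unramified at $y$, then $U=0$. So $\sB(\spe(\CF))$ is
the stalk of $\spe(\CF)$ at the origin, which is $\CF_x$ by a theorem of Verdier
(see \cite[Prop.~1.4.2]{Va1}). This is the situation of \cite{Va2}. At the other extreme, if $c_1$ is
\'etale at $y$ and $dc_2=0$, then $U=V$, and $\sB(\spe(\CF))$ is the costalk.

\begin{example}\label{ex:ramified}
Let $X=C=\BA^2$, with
$$c_1(s,t)=(s^2,t)\qquad\text{and}\qquad c_2(s,t)=(s,t^2).$$
The origin is a transversal fixed point, $S$ is the $s$-axis, and $U$ is the $t$-axis. Take
$\CF=\Lambda$, and let $u$ be the trace map of the finite flat morphism $c_2$. The local term is the
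intersection number of $C$ with the diagonal at the origin, which is $1$. On the stalk $\CF_0$ the
morphism $u$ acts by the local degree of $c_2$, which is $2$. The complex that carries the correct
trace is $\sB(\spe(\CF))=\Lambda(-1)[-2]$.
\end{example}

\begin{thebibliography}{IMT}

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology},
Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden},
Transform. Groups \textbf{19} (2014), 313--358.

\bibitem[EX]{EX} A.~Eteve and C.~Xue, \emph{Nearby cycles commute with proper direct image on stacks
of shtukas}, arXiv:2409.16474.

\bibitem[Fu]{Fu} K.~Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's
conjecture}, Invent. Math. \textbf{127} (1997), 489--533.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Local contribution to the Lefschetz fixed point
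formula}, Invent. Math. \textbf{111} (1993), 1--33.

\bibitem[Ik]{Ik} Y.~Ike, \emph{Hyperbolic localization via shrinking subbundles}, arXiv:1602.04651.

\bibitem[IMT]{IMT} Y.~Ike, Y.~Matsui and K.~Takeuchi, \emph{Hyperbolic localization and Lefschetz fixed
point formulas for higher-dimensional fixed point sets}, arXiv:1504.04185.

\bibitem[Il]{Il} L.~Illusie, \emph{Formule de Lefschetz}, SGA~5, Expos\'e~III, Lecture Notes in Math.
\textbf{589}, Springer, 1977.

\bibitem[IT]{IT} L.~Illusie and M.~Temkin, \emph{Gabber's modification theorem (log smooth case)},
Ast\'erisque \textbf{363--364} (2014), Expos\'e~X, 167--212.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss.
\textbf{292}, Springer, 1990.

\bibitem[LZ]{LZ} Q.~Lu and W.~Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier
formula}, Forum Math. Sigma \textbf{10} (2022), e10.

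\bibitem[OL]{OL} \emph{Open Lefschetz formula with coefficients for rigid spaces}, preprint,
arXiv:2612.36460.

\bibitem[Pi]{Pi} R.~Pink, \emph{On the calculation of local terms in the Lefschetz--Verdier trace
formula and its application to a conjecture of Deligne}, Ann. of Math. \textbf{135} (1992), 483--525.

\bibitem[Sa]{Sa} A.~Salmon, \emph{Restricted shtukas and $\Psi$-factorizable sheaves},
arXiv:2305.07788.

\bibitem[Va1]{Va1} Y.~Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a
theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319; arXiv:math/0505564.

\bibitem[Va2]{Va2} Y.~Varshavsky, \emph{Local terms for transversal intersections}, arXiv:2003.06815.

\end{thebibliography}

\end{document}
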